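\documentclass[11pt]{article}

\usepackage{latexsym,amssymb,amsmath,amsthm,url}
\numberwithin{equation}{section}
\allowdisplaybreaks
\usepackage[round,comma]{natbib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\pr}{\textup{pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}

\title{The effective dimension of extremal dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
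In this paper, we determine how many dimensions a profile random vector needs in order to reproduce the tail probabilities of $d$ variables. Every H\"usler-Reiss model, with no assumption on its variogram, is approximated to relative error $\eps$ by a H\"usler-Reiss model of rank $O\{\eps^{-2}(\log d)^3\}$. The exponent $3$ is optimal, even if only the stable tail dependence function is to be preserved. It also governs the metric entropy of the family, which is $d(\log d)^{3+o(1)}$ for fixed $\eps$. The approximation is obtained by random projection, whereas principal component analysis can fail at every level of truncation. For general profile random vectors, we show that a rank proportional to $d$ is necessary.
\end{abstract}

\section{Introduction}

Let $\mathbf{Y}=(Y_1,\ldots,Y_d)$ have continuous marginal cdf's $F_1,\ldots,F_d$ and asymptotically dependent components. When $d$ is large, one would like to describe its tail dependence in far fewer than $d$ dimensions. Linear dimension reduction has been applied to two representations of the tail.
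\begin{enumerate}
\item
{\bf Angular component}: On Pareto margins, the directions of the large observations are approximated by a linear subspace, see \cite{CT2019}, \cite{DS2021} and the review by \cite{CSW2026}. Related proposals use max-linear reconstructions \citep{RJ2024} or latent linear factors \citep{BB2026}.
\item
{\bf Profile random vector}: On exponential margins $X_k=-\log\{1-F_k(Y_k)\}$, \cite{W2026} showed that
$$
	\mathbf{X}-r\cdot\mathbf1\ \left|\ \{\bar X>r\}\right.\overset{d}\to \mathcal{E}\cdot\mathbf1+\bU,\quad r\to\infty,
$$
where $\mathcal E$ is unit exponential and independent of the {\it profile random vector} $\bU\in\mathbf1^\perp$. The models of \cite{HR1989} correspond to Gaussian $\bU$. She proposed to approximate $\bU$ by its leading principal components, and \cite{HE2026} connected this proposal to log-ratio analysis.
\end{enumerate}

These methods either assume a low-dimensional structure or measure their error by a reconstruction loss. They leave open how many dimensions are needed to reproduce the tail probabilities of a given model.

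In this paper, we answer this question for profile random vectors. Let $r(d,\eps)$ be the smallest $p$ such that the stable tail dependence function of every $d$-variate H\"usler-Reiss model is matched everywhere, up to a factor $e^{\pm\eps}$, by that of a H\"usler-Reiss model of rank at most $p$. Our main result is that for each fixed $\eps\le1/4$,
$$
	r(d,\eps)=(\log d)^{3+o(1)},\quad d\to\infty.
$$
The upper bound is $O\{\eps^{-2}(\log d)^3\}$ and requires no sparsity, eigenvalue decay or bound on the variogram. It also covers joint exceedance probabilities, and with these included the order $\eps^{-2}(\log d)^3$ is exact. The main work is the lower bound for $r(d,\eps)$. We derive it from the metric entropy of the H\"usler-Reiss family: although the family has $d(d-1)/2$ parameters, $d(\log d)^{3+o(1)}$ bits are necessary and sufficient to specify a member to fixed accuracy.

We point out two further findings. First, the reduction is achieved by a random projection and not by principal component analysis, which can incur a constant error as soon as one component is discarded. Second, no such reduction exists for general extremal dependence. Some bounded profile random vectors cannot be approximated by any profile random vector of rank $o(d)$.

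\subsection*{Notation}

Vectors are written in boldface, $\|\cdot\|$ is the Euclidean norm, $[d]=\{1,\ldots,d\}$, and $\mathbf1^\perp$ is the orthogonal complement of $\mathbf1=(1,\ldots,1)$. For $S\subseteq[d]$, the vector $\bx_S$ agrees with $\bx$ on $S$ and vanishes elsewhere. Inequalities between matrices are entrywise. We write $\phi$ for the standard normal density in the dimension at hand and $\Phi$ for the univariate standard normal cdf. The letters $c$ and $C$ denote positive absolute constants whose values may change.

\section{Background on multivariate extremes} \label{sec:background}

The profile random vectors form the class $\mathcal U=\{\bU\in\mathbf1^\perp\,|\,E\{e^{\max(\bU)}\}<\infty\}$. For $\bU\in\mathcal U$, let $W_k=e^{U_k}/E(e^{U_k})$. For $\bx\in[0,\infty)^d$ and nonempty $A\subseteq[d]$, put
\begin{equation}\label{eq:ell}
	\ell_{\bU}(\bx)=E\Big(\max_{k\in[d]}x_kW_k\Big),\qquad R_{\bU}(\bx;A)=E\Big(\min_{k\in A}x_kW_k\Big).
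\end{equation}
If $\mathbf Y$ has profile $\bU$, these are the limits as $t\to\infty$ of $t$ times the probability that $F_k(Y_k)>1-x_k/t$ for some $k\in[d]$ and for all $k\in A$, respectively. They are the {\it stable tail dependence function} and the {\it tail copulas}, see e.g., \cite{dHF2006}. We have $\ell_\bU(\bx)\ge\max(\bx)$, and $\ell_\bU(\mathbf1_S)$ is the {\it extremal coefficient} of $S$.

\begin{definition}
The rank of $\bU$ is the dimension of the affine hull of its support. The distance between two stable tail dependence functions is
$$
	\Delta(\ell,\ell')=\sup_{\bx\ne\mathbf0}\left|\log\ell(\bx)-\log\ell'(\bx)\right|.
$$
\end{definition}

By homogeneity, the supremum distance between the two extreme value copulas $\exp\{-\ell(-\log\mathbf u)\}$ and $\exp\{-\ell'(-\log\mathbf u)\}$ is $\max_{t>0}\{\exp(-t)-\exp(-te^\Delta)\}=\Delta/e+O(\Delta^2)$. Our results can therefore also be read in the Kolmogorov distance between max-stable distributions.

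A H\"usler-Reiss model has profile $\bU\sim N(\boldsymbol\mu,\Sigma)$ and is parametrized by the variogram $\Gamma_{ij}=\textup{var}(U_i-U_j)$. The mean cancels in \eqref{eq:ell}, so we write $\ell_\Gamma$ and $R_\Gamma$. We say that points $\bv_1,\ldots,\bv_d$ of a Euclidean space {\it generate} the model if $\Gamma_{ij}=\|\bv_i-\bv_j\|^2$. Every configuration of points generates a model, and the model has rank at most $p$ if and only if it can be generated by points of $\mathbb R^p$. In terms of these points,
\begin{equation}\label{eq:integral}
	\ell_\Gamma(\bx)=\int\max_{k\in[d]}x_k\phi(\by-\bv_k)\,d\by,\qquad R_\Gamma(\bx;A)=\int\min_{k\in A}x_k\phi(\by-\bv_k)\,d\by.
\end{equation}
Indeed, the integrals are invariant under translations, and for centered points $W_k=\phi(\mathbf g-\bv_k)/\phi(\mathbf g)$ with $\mathbf g$ standard normal. For $\bx=\mathbf1$ the first integral is a Wills functional, see \cite{V1996}. For a pair,
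\begin{equation}\label{eq:pair}
	\ell_\Gamma(\mathbf1_{\{i,j\}})=2-R_\Gamma(\mathbf1;\{i,j\})=2\Phi\big(\Gamma_{ij}^{1/2}/2\big).
\end{equation}

\section{Gaussian profile random vectors} \label{sec:gaussian}

\subsection{Low-rank approximation}

We first bound the effect of a relative perturbation of the variogram. For $\bx$ positive on $A$, let
$$
	\kappa_\Gamma(\bx;A)=\log\Big\{d\max_{k\in A}x_k\Big/R_\Gamma(\bx;A)\Big\}.
$$

\begin{proposition}\label{prop:compare}
Let $\Gamma$ and $\Gamma'$ be $d$-variate variograms with $\Gamma'\le t\,\Gamma$ for some $t\ge1$. Then
$$
	\ell_{\Gamma'}(\bx)\le t^{5\log d}\,\ell_\Gamma(\bx),\qquad \kappa_{\Gamma'}(\bx;A)\le t^{5/2}\,\kappa_\Gamma(\bx;A).
$$
\end{proposition}

The case $t=1$ is the known ordering of the H\"usler-Reiss family \citep{CS2024}, a relative of the inequality of \cite{K1985}. Quantitative comparisons are available for Gaussian maxima under additive perturbations of the covariance \citep{CCK2015}, and the preprint arXiv:2612.44673 considers perturbations of the pairwise extremal coefficients of a H\"usler-Reiss model. What we need here is a bound that is linear in $\log t$, logarithmic in $d$ and free of the size of $\Gamma$. Combined with the random projection of \cite{JL1984}, it gives the following result.

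\begin{theorem}\label{thm:upper}
Let $d\ge2$, $0<\eps\le1$, $0<\alpha<1$ and $p\ge800\,\eps^{-2}(\log d)^2\log(d^2/\alpha)$. Given a H\"usler-Reiss model with variogram $\Gamma$ and profile covariance $\Sigma$, draw $\bV_1,\ldots,\bV_p\overset{iid}\sim N(\mathbf0,\Sigma)$ and let
$$
	\Gamma'_{ij}=\frac1p\sum_{k=1}^p(V_{ki}-V_{kj})^2.
$$
The H\"usler-Reiss model parametrized by $\Gamma'$ has rank at most $p$. With probability at least $1-\alpha$, both of the following hold:
\begin{enumerate}
\item[(i)] $\Delta(\ell_\Gamma,\ell_{\Gamma'})\le\eps$;
\item[(ii)] $|\log R_\Gamma(\bx;A)-\log R_{\Gamma'}(\bx;A)|\le\eps$ for all $A$ and $\bx$ with $R_\Gamma(\bx;A)\ge d^{-2}\max_{k\in A}x_k>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The constants have not been optimized. The theorem describes the growth of the rank with $d$, and the stated value of $p$ is not meant for use in moderate dimensions.
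\end{remark}

\subsection{Optimal rank and metric entropy}

Let $r(d,\eps)$ be as in the introduction. Let $H(d,\eps)$ be the logarithm of the smallest number of positive functions such that every $d$-variate $\ell_\Gamma$ is within $\Delta$-distance $\eps$ of one of them.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C,d_0>0$ such that for $d\ge d_0$ and $d^{-c}\le\eps\le1/4$, with $L=\log(\eps^{-1}\log d)$,
\begin{align}
	\frac{c}{L^3}\cdot\frac{(\log d)^3}{\eps^2}\ \le\ r(d,\eps)\ &\le\ C\cdot\frac{(\log d)^3}{\eps^2},\label{eq:rank}\\
	\frac{c}{L^2}\cdot\frac{d(\log d)^3}{\eps^2}\ \le\ H(d,\eps)\ &\le\ CL\cdot\frac{d(\log d)^3}{\eps^2}.\label{eq:entropy}
\end{align}
\end{theorem}

The lower bound in \eqref{eq:entropy} applies to every way of summarizing a H\"usler-Reiss model, whether by factors, graphs or clusters. The lower bound in \eqref{eq:rank} applies to every H\"usler-Reiss approximation, whether or not it is obtained from a linear map.

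Counting arguments were used by \cite{LN2017} and \cite{AK2017} to prove that the Johnson-Lindenstrauss lemma is optimal. Their results, applied through \eqref{eq:pair}, give only the order $\eps^{-2}\log d$ for $r(d,\eps)$. The obstacle is that moving one generating point by a distance $\eps$ changes $\log\ell_\Gamma$ by $O(\eps)$, so no single point can be located more precisely than that. The two missing logarithms come from extremal coefficients of large sets.

\begin{proposition}\label{prop:packing}
There is an absolute constant $m_0$ with the following property. Let $n\ge1$ and $m\ge\max(n,m_0)$ be integers and let $M=(2m^{13})^n$. Then there is a family of at least $m^{Mnm}$ H\"usler-Reiss models in dimension $M$, each generated by points of norm at most $\sqrt n$, such that any two members satisfy
$$
	\left|\log\ell(\mathbf1_S)-\log\ell'(\mathbf1_S)\right|\ge\frac{n}{500\sqrt m}
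$$
for some $S\subseteq[M]$ with $|S|=2^n$.
\end{proposition}

The construction explains the exponent $3$. Place $2^n$ generating points near the vertices of an $n$-dimensional cube. Moving every vertex outwards by $\eta$ in each of the $n$ directions changes the logarithm of their extremal coefficient by a multiple of $n\eta$. Shifts of size $\eta\approx\eps/n$ are therefore visible. A point can carry about $n/\eta^2\approx n^3/\eps^2$ orthogonal shifts before they mask the cube. We let each point lie on enough cubes for all its shifts to be read, which is possible with $n\approx(\log d)/L$.

If joint exceedances are to be preserved as well, the factor $L^3$ disappears. This follows quickly from the bound of \cite{AK2017}.

\begin{corollary}\label{cor:exact}
For $d$ and $\eps$ as in Theorem~\ref{thm:main}, the smallest $p$ such that every $d$-variate H\"usler-Reiss model has a H\"usler-Reiss approximation of rank at most $p$ satisfying both (i) and (ii) of Theorem~\ref{thm:upper} lies between $c\,\eps^{-2}(\log d)^3$ and $C\eps^{-2}(\log d)^3$.
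\end{corollary}

\section{Principal component analysis} \label{sec:pca}

Principal component analysis minimizes the average error in the entries of $\Gamma$, whereas Proposition~\ref{prop:compare} asks for a small relative error in every entry. A direction of low variance may carry all the information on one pair of variables.

\begin{proposition}\label{prop:pca}
For every $d\ge3$, there is a H\"usler-Reiss model with $1\le\Gamma_{ij}\le2$ for $i\ne j$ and the following property. If $p\le d-2$ and $\bU'\in\mathcal U$ is supported on a translate of the span of the first $p$ eigenvectors of $\Sigma$, then $\Delta(\ell_\Gamma,\ell_{\bU'})>0.32$.
\end{proposition}

The failure thus persists if the retained components are rescaled or given any other distribution. By Theorem~\ref{thm:upper}, the same model has accurate approximations of polylogarithmic rank. The random projection spreads the variance of all directions over the $p$ retained ones and discards none of them.

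\section{General profile random vectors} \label{sec:general}

Theorem~\ref{thm:upper} does not extend to the whole class $\mathcal U$, even under strong dependence.

\begin{theorem}\label{thm:general}
For every sufficiently large $d$, there is $\bU\in\mathcal U$ with $\max(\bU)-\min(\bU)\le\log2$ such that every $\bU'\in\mathcal U$ with $\Delta(\ell_\bU,\ell_{\bU'})\le1/200$ has rank at least $cd$.
\end{theorem}

The examples are adapted from the quadratic lower bounds for sketching coverage functions of \cite{LMTU2016} and \cite{CGKPTT2026}. We turn them into a bound on the rank by counting sign matrices, in the manner of \cite{AFR1985}. The same count limits what can be gained by approximating a H\"usler-Reiss model with a non-Gaussian profile.

\begin{proposition}\label{prop:nongaussian}
For $d$, $\eps$ and $L$ as in Theorem~\ref{thm:main}, there is a $d$-variate H\"usler-Reiss model such that every $\bU'\in\mathcal U$ with $\Delta(\ell_\Gamma,\ell_{\bU'})\le\eps$ has rank at least $c\,\eps^{-2}L^{-2}(\log d)^2$.
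\end{proposition}

Two gaps remain. We have not determined the correct powers of $L$ in Theorem~\ref{thm:main}. For non-Gaussian approximations of H\"usler-Reiss models, we know only that the optimal exponent of $\log d$ lies between $2$ and $3$.

\appendix

\section{Proofs} \label{sec:proofs}

We write $\ell_\bv$ for the stable tail dependence function generated by $\bv=(\bv_1,\ldots,\bv_d)$. Given $\bv$ and $\bx\ne\mathbf0$, let
$$
	\phi_k(\by)=\phi(\by-\bv_k),\qquad \psi(\by)=\max_kx_k\phi_k(\by),
$$
and let $J=J(\by)$ be the smallest maximizing index. Let $Q$ be the probability measure with density $\psi/\ell_\bv(\bx)$, and put $\bxi=\by-\bv_J$.

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
We may discard coordinates with $x_k=0$, and for $R$ those outside $A$.

{\it Step 1: $t=1$.} We recall the interpolation argument. Let $W_k$ be lognormal with mean $x_k$, with the covariance matrix of $\log\mathbf W$ moving linearly from that of the model $\Gamma'$ at $s=0$ to that of the model $\Gamma$ at $s=1$. Let $f(\bw)=(\sum_kw_k^q)^{1/q}$. Gaussian integration by parts and the homogeneity relation $\sum_jw_j\partial_{ij}f=0$ give
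$$
	\frac{d}{ds}E\{f(\mathbf W)\}=-\frac14\sum_{i\ne j}(\Gamma_{ij}-\Gamma'_{ij})E\{W_iW_j\partial_{ij}f(\mathbf W)\}.
$$
For $i\ne j$, the derivative $\partial_{ij}f$ has the sign of $1-q$. Letting $q\to\infty$ and $q\to-\infty$ yields $\ell_{\Gamma'}\le\ell_\Gamma$ and $R_{\Gamma'}\ge R_\Gamma$. It therefore suffices to treat $\Gamma'=t\,\Gamma$.

{\it Step 2: an exponential bound.} Define $a_{ij}(\by)=(\by-\bv_i)^T(\bv_j-\bv_i)$. With $\mathbf o=(\bv_i+\bv_j)/2$,
$$
	(\phi_i\phi_j)^{1/2}=e^{-\Gamma_{ij}/8}\phi(\by-\mathbf o),\qquad a_{ij}=(\by-\mathbf o)^T(\bv_j-\bv_i)+\Gamma_{ij}/2.
$$
Hence
\begin{equation}\label{eq:expbound}
	\int(\phi_i\phi_j)^{1/2}e^{a_{ij}/5}\,d\by=\exp\left\{\Gamma_{ij}\left(-\tfrac18+\tfrac1{50}+\tfrac1{10}\right)\right\}\le1.
\end{equation}

{\it Step 3: the maximum.} Among coinciding points, keep one with the largest weight. Then the maximizer is unique for almost every $\by$. By dominated convergence, $g(s)=\ell_{s\bv}(\bx)$ is differentiable for $s>0$, with
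$$
	g'(1)=\int\psi\,\bxi^T\bv_J\,d\by.
$$
Let $\pi_i=x_i\phi_i/\sum_kx_k\phi_k$ and $\mathbf b=\sum_i\pi_i\bv_i$. The field $\mathbf b$ and its derivatives are bounded, and
$$
	\textup{div}\,\mathbf b=\sum_i\pi_i\|\bv_i-\mathbf b\|^2\le\sum_i\pi_i\|\bv_i-\bv_J\|^2.
$$
The function $\psi$ is Lipschitz with $\nabla\psi=-\psi\,\bxi$ almost everywhere, so $\int\psi\,\bxi^T\mathbf b\,d\by=\int\psi\,\textup{div}\,\mathbf b\,d\by$. It follows that
$$
	g'(1)\le\int\psi\sum_i\pi_i\left\{\bxi^T(\bv_J-\bv_i)+\|\bv_J-\bv_i\|^2\right\}d\by=\int\psi\sum_i\pi_ia_{iJ}\,d\by.
$$
On $\{J=j\}$ we have $\psi\pi_i\le x_i\phi_i\le(x_ix_j\phi_i\phi_j)^{1/2}$. Apply Jensen's inequality to the probability measure $\psi(\by)\pi_i(\by)\,d\by/g(1)$ on pairs $(i,\by)$. By \eqref{eq:expbound} and $g(1)\ge\max(\bx)$,
$$
	\frac{g'(1)}{g(1)}\le5\log\frac{\sum_{i,j}(x_ix_j)^{1/2}}{g(1)}\le10\log d.
$$
The same bound for the points $s\bv$ gives $sg'(s)/g(s)\le10\log d$. Integrating from $1$ to $t^{1/2}$ proves the first claim.

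{\it Step 4: the minimum.} Among coinciding points, keep one with the smallest weight, and assume $1\in A$. In this step only, let $\psi$ and $J$ denote the minimum and the minimizer, and let $g(s)=R_{s^2\Gamma}(\bx;A)$. Since $\int\psi\,\bxi\,d\by=-\int\nabla\psi\,d\by=\mathbf0$,
$$
	-g'(1)=\int\psi\,\bxi^T(\bv_1-\bv_J)\,d\by=\int\psi\,a_{J1}\,d\by.
$$
On $\{J=j\}$ we have $\psi\le(x_jx_1\phi_j\phi_1)^{1/2}$. Jensen's inequality and \eqref{eq:expbound} give $-g'(1)/g(1)\le5\kappa_\Gamma(\bx;A)$. Thus $\kappa(s)=\kappa_{s^2\Gamma}(\bx;A)$ satisfies $s\kappa'(s)\le5\kappa(s)$, and the second claim follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The variogram $\Gamma'$ is generated by the points $p^{-1/2}(V_{1i},\ldots,V_{pi})\in\mathbb R^p$. Each $\Gamma'_{ij}$ is distributed as $\Gamma_{ij}\chi^2_p/p$, and $\pr(|\chi^2_p/p-1|>\delta)\le2e^{-p\delta^2/8}$ for $0<\delta<1$. Take $\delta=\eps/(10\log d)<0.15$. By a union bound, with probability at least $1-\alpha$,
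$$
	(1-\delta)\Gamma\le\Gamma'\le(1+\delta)\Gamma.
$$
On this event, Proposition~\ref{prop:compare} gives $\Delta(\ell_\Gamma,\ell_{\Gamma'})\le-5\log(d)\log(1-\delta)\le\eps$. It also gives $(1-\delta)^{5/2}\kappa_\Gamma\le\kappa_{\Gamma'}\le(1+\delta)^{5/2}\kappa_\Gamma$, so that $|\kappa_{\Gamma'}-\kappa_\Gamma|\le3\delta\kappa_\Gamma$. Under the condition in (ii) we have $\kappa_\Gamma\le3\log d$, and (ii) follows.
\end{proof}

The next lemma describes the effect of moving the generating points.

\begin{lemma}\label{lem:move}
For any vectors $\bzeta_1,\ldots,\bzeta_d$,
\begin{equation}\label{eq:move}
	\log\ell_{\bv+\bzeta}(\bx)\ge\log\ell_\bv(\bx)+E_Q\left(\bxi^T\bzeta_J-\|\bzeta_J\|^2/2\right).
\end{equation}
If $\|\bzeta_k\|\le\tau$ for all $k$, then
\begin{equation}\label{eq:small}
	|E_Q(\bxi^T\bzeta_J)|\le\tau(2\log d)^{1/2},\qquad \Delta(\ell_\bv,\ell_{\bv+\bzeta})\le\tau(2\log d)^{1/2}+\tau^2/2.
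\end{equation}
\end{lemma}

\begin{proof}
Bounding the maximum in $\ell_{\bv+\bzeta}$ from below by its $J$th term gives
$$
	\ell_{\bv+\bzeta}(\bx)\ge\int x_J\phi(\bxi-\bzeta_J)\,d\by=\ell_\bv(\bx)\,E_Q\left\{\exp\left(\bxi^T\bzeta_J-\|\bzeta_J\|^2/2\right)\right\},
$$
and \eqref{eq:move} follows from Jensen's inequality. For real $\lambda$,
$$
	E_Q\{\exp(\lambda\bxi^T\bzeta_J)\}\le\sum_k\frac{x_k}{\ell_\bv(\bx)}e^{\lambda^2\|\bzeta_k\|^2/2}\le d\,e^{\lambda^2\tau^2/2}.
$$
Jensen's inequality and optimization over $\lambda$ give the first bound in \eqref{eq:small}. The second follows by applying \eqref{eq:move} in both directions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
Throughout, $m_0$ is taken sufficiently large. Put
$$
	b=m^4,\qquad \eta=\frac1{20\sqrt m},\qquad s=\eta+2^{-1/2}.
$$

{\it Step 1: the models.} Let $\mathcal A=\{+,-\}\times[m]\times[b]$ be an alphabet, and call the first entry of a letter its sign. Let $\be_{a,\alpha}$, $a\in[n]$, $\alpha\in\mathcal A$, be orthonormal vectors. Index the variables by pairs $j=(z,k)\in\mathcal A^n\times[b^{2n}]$, and call $j$ a {\it copy} of the word $z$. There are $(2mb)^nb^{2n}=M\le m^{14n}$ variables.

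A {\it table} $f$ assigns to each variable $j$ a function $f_j:[n]\times[m]\to[b]$, so it has $T=Mnm$ entries. If $j$ is a copy of $z$ and $z_a$ has sign $\sigma_a$, define
$$
	\bv_j^f=s\sum_{a=1}^n\be_{a,z_a}+\eta\sum_{a=1}^n\sum_{u=1}^m\be_{a,(-\sigma_a,\,u,\,f_j(a,u))}.
$$
Then $\|\bv_j^f\|^2=n(s^2+1/400)\le n$. Let $\ell_f$ be the stable tail dependence function generated by these points.

Call an ordered pair of words $(z,\tilde z)$ {\it opposite} if their letters have opposite signs at every position. For such a pair, a copy $j$ of $z$ {\it points to $\tilde z$ at position $a$} if $\be_{a,\tilde z_a}$ occurs in the second sum above. It {\it matches} $\tilde z$ if it points to $\tilde z$ at every position. A table is {\it good} if
\begin{enumerate}
\item[(a)] for every opposite pair $(z,\tilde z)$, between $1$ and $2b^n$ copies of $z$ match $\tilde z$;
\item[(b)] for all $j\ne j'$, the functions $f_j$ and $f_{j'}$ agree at fewer than $15n$ arguments.
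\end{enumerate}
Draw $f$ uniformly at random. The count in (a) is binomial with $b^{2n}$ trials and mean $b^n$, and there are at most $m^{11n}$ opposite pairs. By Chernoff's bound, (a) fails with probability at most $2m^{11n}\exp(-b^n/3)\le1/4$. Since $nm/b\le m^{-2}$, (b) fails with probability at most $M^2(nm/b)^{15n}\le m^{-2n}\le1/4$. Hence at least $b^T/2$ tables are good.

At most $2^Tb^{T/2}$ tables differ from a given one in fewer than $T/2$ entries. Greedy selection therefore gives a family $\mathcal F$ of at least $(m^2/2)^T/2\ge m^T$ good tables, any two of which differ in at least half of their entries. Fix distinct $f,f'\in\mathcal F$.

{\it Step 2: the choice of $S$.} Suppose that $j$ matches $\tilde z$ under $f$. Let $D(j,\tilde z)$ be the number of positions at which $j$ does not point to $\tilde z$ under $f'$. The words matched by $j$ under $f$ correspond bijectively to $(u_1,\ldots,u_n)\in[m]^n$, and in this correspondence
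$$
	D(j,\tilde z)=\#\{a\,|\,f_j(a,u_a)\ne f'_j(a,u_a)\}.
$$
The average of $D$ over all matches $(j,\tilde z)$ is thus $n$ times the fraction of entries in which $f$ and $f'$ differ. It is at least $n/2$. The number of matches is $Mm^n$, which is $b^n$ times the number of opposite pairs. For each opposite pair, select a matching copy with the largest $D$. By (a), such a copy exists, and the average of the selected values over all opposite pairs is at least $n/4$.

A {\it box} is a choice, for each position $a$, of a letter $\alpha_a^+$ of sign $+$ and a letter $\alpha_a^-$ of sign $-$. Its vertices are the words $z^\sigma=(\alpha_a^{\sigma_a})_{a\in[n]}$, $\sigma\in\{+,-\}^n$. Each opposite pair equals $(z^\sigma,z^{-\sigma})$ for exactly one box and one $\sigma$. Consequently there is a box for which the copies $j_\sigma$ selected for $(z^\sigma,z^{-\sigma})$ satisfy
\begin{equation}\label{eq:avgD}
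	2^{-n}\sum_\sigma D_\sigma\ge n/4,\qquad D_\sigma=D(j_\sigma,z^{-\sigma}).
\end{equation}
Let $S=\{j_\sigma\,|\,\sigma\in\{+,-\}^n\}$.

{\it Step 3: reduction to a symmetric model.} Label the coordinate along $\be_{a,\alpha_a^\pm}$ by $(a,\pm)$, and call these $2n$ coordinates the box coordinates. Under $f$, the point of $j_\sigma$ has the value $s$ at $(a,\sigma_a)$ and the value $\eta$ at $(a,-\sigma_a)$, for every $a$. Under $f'$ the same holds, except that $D_\sigma$ of the values $\eta$ are replaced by $0$.

Under either table, the remaining coordinates of the point form $\eta$ times the indicator of a set with between $nm-n$ and $nm$ elements. By (b), the sets of two different points share fewer than $15n$ elements. These coordinates therefore contribute between $2\rho$ and $2\rho m/(m-16)$ to each squared distance, where
$$
	\rho=\eta^2n(m-16)\le n/400.
$$
Take new orthonormal vectors $\be_\sigma$. Let $\bw_\sigma$ consist of the box coordinates under $f$ together with $\rho^{1/2}\be_\sigma$, and define $\bw'_\sigma$ in the same way from $f'$. Proposition~\ref{prop:compare} in dimension $2^n$ gives
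\begin{equation}\label{eq:reduce}
	\log\ell_f(\mathbf1_S)\le\log\ell_\bw(\mathbf1)+5n\log(2)\log\frac m{m-16},\qquad \log\ell_{f'}(\mathbf1_S)\ge\log\ell_{\bw'}(\mathbf1).
\end{equation}

{\it Step 4: sensitivity of the symmetric model.} Subtract $(s+\eta)/2$ from all box coordinates of $\bw$ and $\bw'$. The box coordinates of $\bw_\sigma$ become $2^{-3/2}$ at $(a,\sigma_a)$ and $-2^{-3/2}$ at $(a,-\sigma_a)$. They form a copy of the cube $\{\pm1/2\}^n$, and $\|\bw_\sigma\|^2=n/4+\rho$. Let $Q$, $J$ and $\bxi$ be associated with the points $\bw$ and with $\bx=\mathbf1$.

Sign changes and permutations of the positions act on $\bw$ by isometries. Hence $J$ is uniformly distributed under $Q$, and
$$
	\gamma=-E_Q\big(\xi_{(a,-\sigma_a)}\,\big|\,J=\sigma\big)
$$
depends on neither $a$ nor $\sigma$. The set $\{J=\sigma\}$ is invariant under translation along $\be_{a,\alpha_a^+}+\be_{a,\alpha_a^-}$. Thus $\xi_{(a,+)}+\xi_{(a,-)}$ has conditional mean zero, and $E_Q(\xi_{(a,\sigma_a)}\,|\,J=\sigma)=\gamma$.

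We claim that $\gamma\ge1/6$. Since $E_Q(\phi/\psi)=1/\ell_\bw(\mathbf1)$, Jensen's inequality gives
\begin{align*}
	\log\ell_\bw(\mathbf1)\le E_Q\{\log(\psi/\phi)\}&=E_Q(\bxi^T\bw_J)+n/8+\rho/2\\
	&\le2^{-1/2}n\gamma+(2\rho n\log2)^{1/2}+n/8+\rho/2.
\end{align*}
In the last step we used \eqref{eq:small} with $\bzeta_\sigma=\rho^{1/2}\be_\sigma$. On the other hand, deleting the vectors $\rho^{1/2}\be_\sigma$ decreases all distances, and for the cube the integral \eqref{eq:integral} factorizes. Therefore $\log\ell_\bw(\mathbf1)\ge n\log\{2\Phi(1/2)\}>0.324\,n$. As $\rho\le n/400$,
$$
	2^{-1/2}\gamma\ge0.324-0.059-0.125-0.002=0.138,
$$
which proves the claim.

{\it Step 5: conclusion.} The vector $\bzeta_\sigma=\bw'_\sigma-\bw_\sigma$ equals $-\eta$ at $D_\sigma$ of the coordinates $(a,-\sigma_a)$ and vanishes elsewhere. By \eqref{eq:move} and \eqref{eq:avgD},
$$
	\log\ell_{\bw'}(\mathbf1)-\log\ell_\bw(\mathbf1)\ge\frac{\eta\gamma n}4-\frac{\eta^2n}2\ge\frac n{480\sqrt m}-\frac n{800m}.
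$$
Together with \eqref{eq:reduce}, this gives
$$
	\log\ell_{f'}(\mathbf1_S)-\log\ell_f(\mathbf1_S)\ge\frac n{480\sqrt m}-\frac{Cn}m\ge\frac n{500\sqrt m}
$$
for $m\ge m_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\begin{equation}\label{eq:nm}
	n=\left\lfloor\frac{\log d}{32L}\right\rfloor,\qquad m=\left\lfloor\Big(\frac n{2500\,\eps}\Big)^2\right\rfloor.
\end{equation}
Choosing $c$ small and $d_0$ large makes $n$ exceed any given absolute constant. We may then assume that $m\ge\max(m_0,1+24n/\eps)$, that $n\ge c(\log d)/L$ and $m\ge c(n/\eps)^2$, and that $L\le\log m\le2L$. In particular $m^{16n}\le d$. Let $\mathcal F$ be the family of Proposition~\ref{prop:packing}. Any two of its members have log extremal coefficients differing by at least $5\eps$ on some set of size $2^n$.

{\it Lower bound in \eqref{eq:entropy}.} Form $\lfloor d/M\rfloor$ blocks of $M$ variables. Give each block the generating points of any member of $\mathcal F$, and put the remaining points at the origin. The resulting models are at pairwise $\Delta$-distance at least $5\eps$. Hence
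$$
	H(d,\eps)\ge\lfloor d/M\rfloor\log|\mathcal F|\ge\frac d2\,nm\log m\ge\frac{c\,d(\log d)^3}{\eps^2L^2}.
$$

{\it Lower bound in \eqref{eq:rank}.} Let $p=r(d,\eps)$ and $q=\lceil\sqrt n\,\rceil$. For $f\in\mathcal F$, consider the points $(i/q)\bv_j^f$ for all $j$ and $i=0,\ldots,q$. There are at most $1+Mq\le d$ of them, and by repeating the origin we obtain a $d$-variate model. Choose an approximation within $\Delta$-distance $\eps$ that is generated by points of $\mathbb R^p$. Translate it so that the point corresponding to the origin is $\mathbf0$.

Consecutive points on each segment are at distance at most $1$. By \eqref{eq:pair} and $e^{1/4}\Phi(1/2)<\Phi(3/2)$, their counterparts in $\mathbb R^p$ are at distance at most $3$. The counterpart of each $\bv_j^f$ therefore lies in the ball of radius $3q\le6\sqrt n$. By the usual volume bound, this ball can be partitioned into at most $(1+24n/\eps)^p\le m^p$ cells of diameter at most $\eps/\sqrt n$. Record the cells of these $M$ counterparts.

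Suppose that $f$ and $f'$ have the same record, and let $|S|=2^n$. Applying \eqref{eq:small} to the two approximations on $S$,
$$
	|\log\ell_f(\mathbf1_S)-\log\ell_{f'}(\mathbf1_S)|\le2\eps+\eps(2\log2)^{1/2}+\eps^2/(2n)<5\eps.
$$
It follows that $f=f'$. Thus $m^{Mnm}\le m^{Mp}$, and $p\ge nm\ge c\,\eps^{-2}L^{-3}(\log d)^3$.

{\it Upper bounds.} The upper bound in \eqref{eq:rank} is Theorem~\ref{thm:upper} with $\alpha=1/2$. For \eqref{eq:entropy}, we may assume, at the cost of an error $\eps/4$, that the model is generated by points of $\mathbb R^p$ with $p\le C\eps^{-2}(\log d)^3$.

Join two points if their distance is at most $\Lambda=\{8\log(4d^2/\eps)\}^{1/2}$, and choose a rooted spanning tree in each connected component $K$. Let $\tilde\ell(\bx)=\sum_K\ell_\Gamma(\bx_K)$. Since $E\{\min(x_iW_i,x_jW_j)\}\le(x_ix_j)^{1/2}e^{-\Gamma_{ij}/8}$, summing over pairs in different components gives
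$$
	0\le\tilde\ell(\bx)-\ell_\Gamma(\bx)\le d^2e^{-\Lambda^2/8}\max(\bx)\le(\eps/4)\,\ell_\Gamma(\bx).
$$
Next, round all points to the lattice $\tau p^{-1/2}\mathbb Z^p$, where $\tau=\eps/\{8(\log d)^{1/2}\}$. By \eqref{eq:small}, this changes $\log\tilde\ell$ by at most $\eps/4$. The resulting function is determined by the forest and by the differences of the rounded points along its edges. There are at most $d^d$ rooted forests. Each difference is a lattice vector of norm at most $\Lambda+\tau$, and by comparison of volumes there are at most $(C\Lambda/\tau)^p\le e^{CpL}$ such vectors. Hence $H(d,\eps)\le d\log d+CdpL$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound we use Corollary~2.1 of \cite{AK2017}, which gives the following for $d^{-0.49}\le\delta\le0.1$. If any $d$ points in the unit ball of $\mathbb R^d$ can be mapped into $\mathbb R^p$ with all squared distances preserved up to an additive error $\delta$, then $p\ge c\,\delta^{-2}\log d$.

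Given $d$ points in the unit ball, multiply them by $(\log d)^{1/2}$. The variogram they generate satisfies $\Gamma_{ij}\le4\log d$, so $R_\Gamma(\mathbf1;\{i,j\})\ge d^{-2}$ by \eqref{eq:pair}. Since $\phi(t)\ge t\{1-\Phi(t)\}$, the derivative of $\log R_\Gamma(\mathbf1;\{i,j\})$ with respect to $\Gamma_{ij}$ is at most $-1/8$. Property (ii) therefore implies $|\Gamma'_{ij}-\Gamma_{ij}|\le8\eps$ for all $i,j$. Scaling back, the cited result applies with $\delta=8\eps/\log d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pca}]
Let $D=\textup{diag}(1/2,1/2,1,\ldots,1)$, $P=I-\mathbf1\mathbf1^T/d$ and $\Sigma=PDP$. Then $\Gamma_{ij}=D_{ii}+D_{jj}$ for $i\ne j$. For a unit vector $\mathbf u\in\mathbf1^\perp$ we have $\mathbf u^T\Sigma\mathbf u=\mathbf u^TD\mathbf u\ge1/2$, with equality only if $\mathbf u$ is proportional to $(1,-1,0,\ldots,0)$. This vector is thus the $(d-1)$th eigenvector, and the first $d-2$ eigenvectors are orthogonal to it. Consequently $U'_1-U'_2$ is constant and $\ell_{\bU'}(\mathbf1_{\{1,2\}})=1$, whereas $\ell_\Gamma(\mathbf1_{\{1,2\}})=2\Phi(1/2)>e^{0.32}$.
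\end{proof}

The last two proofs rest on a count of low-rank models with arbitrary distributions. We use the theorem of \cite{War1968}: $K$ real polynomials of degree at most $2$ in $k\le K$ variables take at most $(8eK/k)^k$ sign patterns in $\{+,-\}^K$.

\begin{lemma}\label{lem:signs}
Let $\mathcal S$ be a family of subsets of $[d]$ and let $\delta>0$. Let $N\ge\delta^{-2}\log(2|\mathcal S|)$ and $q=p+2\le\min(N,d)/2$ be integers. There is a set $\mathcal B\subseteq\{0,1\}^{N\times d}$ with
$$
	|\mathcal B|\le\{8e\min(N,d)/q\}^{(N+d)q}
$$
and the following property. Let $\bU'$ be a random vector in $\mathbb R^d$ of rank at most $p$ with $E\{e^{\max(\bU')}\}<\infty$, and let $\bx\in(0,\infty)^d$. Then some $B\in\mathcal B$ satisfies
$$
	\left|\frac1N\sum_{i=1}^N\max_{k\in S}B_{ik}-\frac{\ell_{\bU'}(\bx_S)}{\ell_{\bU'}(\bx)}\right|\le\delta,\quad S\in\mathcal S.
$$
\end{lemma}

\begin{proof}
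Let $\mathcal B$ consist of the indicators of the positive entries of those real $N\times d$ matrices that have rank at most $q$ and no zero entry. The entries of such a matrix are $Nd$ bilinear polynomials in $(N+d)q\le Nd$ variables, so Warren's theorem gives the bound on $|\mathcal B|$.

Let $V_k=x_ke^{U'_k}/E(e^{U'_k})$. Take the product of the law of $\bV$ and Lebesgue measure in $t$, restrict it to $\{0<t<\max(\bV)\}$, and divide by its mass $\ell_{\bU'}(\bx)$. Under this probability measure, the event $\{\max_{k\in S}V_k>t\}$ has probability $\ell_{\bU'}(\bx_S)/\ell_{\bU'}(\bx)$. By Hoeffding's inequality and a union bound, there are $N$ points $(\bV_i,t_i)$ whose empirical frequencies approximate all these probabilities to within $\delta$. Let $B_{ik}$ indicate that $V_{ik}>t_i$. For small $\iota>0$, the matrix $(\log V_{ik}-\log t_i-\iota)$ has no zero entry and is positive exactly where $B_{ik}=1$. Its rows lie in the linear span of $\mathbf1$ and an affine subspace of dimension $p$. Hence $B\in\mathcal B$.
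\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $h=\lfloor d/2\rfloor$. By Hoeffding's inequality and greedy selection, there is a family $\mathcal C$ of at least $e^{h/8}$ subsets of $[h]$ with pairwise symmetric differences of size at least $h/4$. Let $A_k=\{k\}$ for $k\le h$, choose $A_{h+1},\ldots,A_{2h}\in\mathcal C$ arbitrarily, and let $A_d=\emptyset$ if $d$ is odd. There are at least $e^{h^2/8}$ choices.

For $i\in[h]$, put $V_k(i)=2$ if $i\in A_k$ and $V_k(i)=1$ otherwise. Let $G(i)$ be the geometric mean of $V_1(i),\ldots,V_d(i)$. Draw $I$ with probabilities proportional to $G(i)$, and set $U_k=\log\{V_k(I)/G(I)\}$. Then $\bU\in\mathcal U$ and $\max(\bU)-\min(\bU)\le\log2$. With $x_k=h^{-1}\sum_iV_k(i)$, we have for nonempty $S$,
\begin{equation}\label{eq:coverage}
	\frac{\ell_\bU(\bx_S)}{\ell_\bU(\bx)}=\frac12+\frac1{2h}\Big|\bigcup_{k\in S}A_k\Big|.
\end{equation}
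For two different choices there is $k>h$ with, say, $|A'_k\setminus A_k|\ge h/8$. Their values of \eqref{eq:coverage} at $S=A_k\cup\{k\}$ then differ by at least $1/16$.

Suppose that each of these models is within $\Delta$-distance $1/200$ of a profile of rank at most $p$, where $q=p+2\le d/2$. Apply Lemma~\ref{lem:signs} to the approximations, with all nonempty subsets, $\delta=0.01$ and $N=10^4d$. The resulting matrix determines \eqref{eq:coverage} to within $0.01+e^{0.01}-1<1/32$. Different choices therefore give different matrices, and
$$
	h^2/8\le10001\,dq\log(8ed/q).
$$
Since $t\log(8e/t)\to0$ as $t\to0$, this forces $q\ge cd$. Hence, for large $d$, at least one of the models has no approximation of rank below $cd$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nongaussian}]
Take $n$ and $m$ from \eqref{eq:nm}, and extend each member of $\mathcal F$ to $d$ variables by repeating a point. Suppose that each is within $\Delta$-distance $\eps$ of a profile of rank at most $p$. Restrict these approximations to the original $M$ variables. We show that $m\le30(p+2)+1$, which suffices because $m\ge c\,\eps^{-2}L^{-2}(\log d)^2$. We may assume $p+2\le M/2$, as the inequality is trivial otherwise.

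The generating points have norm at most $\sqrt n$. By \eqref{eq:small},
$$
	\log\ell_f(\mathbf1)\le(2n\log M)^{1/2}+n/2\le n\log m.
$$
The extremal coefficient $\theta$ of all $M$ variables under the approximation is therefore at most $2m^n$. Apply Lemma~\ref{lem:signs} in dimension $M$, with $\bx=\mathbf1$, the subsets of size $2^n$, $\delta=m^{-n-2}$ and $N=M$. This is allowed because $\delta^{-2}\log(2|\mathcal S|)\le2^nm^{2n+7}\le M$. Record the matrix $B$ and the integer $\lfloor m^2\theta\rfloor$.

If two approximations have the same record, their extremal coefficients on sets of size $2^n$ differ by at most $4m^n\delta+m^{-2}\le\eps$. These coefficients are at least $1$, so their logarithms also differ by at most $\eps$. The corresponding members of $\mathcal F$ then differ by at most $3\eps$ on such sets and must coincide. Counting the records,
$$
	m^{Mnm}\le3m^{n+2}(8eM)^{2M(p+2)}\le m^{n+3+30nM(p+2)},
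$$
which gives $m\le30(p+2)+1$.
\end{proof}

\end{document}
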